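\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Gb}{\overline{G}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}

\title{Benedicks' theorem on semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an integrable function on a connected noncompact semisimple Lie group is zero if it is supported on a set of finite Haar measure and its Fourier transform is supported on a set of finite Plancherel measure. This removes both the bi-invariance hypothesis and the restriction on the centre from a theorem of Cowling, Price and Sitaram.
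\end{abstract}

\maketitle

\section{Introduction}

A function on $\R^n$ and its Fourier transform cannot both live on small sets. When size means Lebesgue measure, this is the theorem of Benedicks \cite{B} and Amrein--Berthier \cite{AB}: if $f\in L^1(\R^n)$ and
\[
|\{x: f(x)\neq0\}|<\infty,\qquad |\{\xi:\widehat f(\xi)\neq0\}|<\infty,
\]
then $f=0$. Benedicks argues by periodisation. Amrein and Berthier use a dimension count, which we adapt in subsection 3.1.

The statement makes sense on any noncompact second countable unimodular group $G$ of type I. Let $\mu$ be the Plancherel measure on the unitary dual $\widehat G$, and write $|E|$ for the Haar measure of $E$. For $f\in L^1(G)$ put $\pi(f)=\int_Gf(x)\pi(x)\,dx$ and
\[
A_f=\{x\in G: f(x)\neq0\},\qquad B_f=\{\pi\in\widehat G:\pi(f)\neq0\}.
\]
The group is said to satisfy the \emph{qualitative uncertainty principle} if
\begin{equation}\label{qup}
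|A_f|<\infty\quad\text{and}\quad\mu(B_f)<\infty\qquad\Longrightarrow\qquad f=0.
\end{equation}
The problem of deciding which groups have this property was taken up by Price--Sitaram \cite{PS} and Echterhoff--Kaniuth--Kumar \cite{EKK}; see also the survey \cite{FS}. For semisimple groups, Cowling, Price and Sitaram \cite{CPS} obtained the following in 1988.

\begin{thm}[Cowling--Price--Sitaram]\label{CPS}
Let $G$ be a connected noncompact semisimple Lie group with finite centre and let $K$ be a maximal compact subgroup. If $f\in L^1(G)$ satisfies $|KA_fK|<\infty$ and $\mu(B_f)<\infty$, then $f=0$.
\end{thm}

The condition on $KA_fK$ is much stronger than the one in \eqref{qup}. For instance, there are open sets $E$ of arbitrarily small measure with $KEK=G$. The condition lets one replace $f$ by its $K\times K$-isotypic components, which are supported in $KA_fK$, and such a component is real analytic when it lies in the discrete series. If only $|A_f|$ is finite, these components may have full support. Arnal and Ludwig \cite{AL} keep the condition $|A_f|<\infty$ but strengthen the other one to $\int\operatorname{rank}\pi(f)\,d\mu(\pi)<\infty$. This rules out a single discrete series component of infinite rank. To the best of our knowledge, it has remained open whether \eqref{qup} itself holds for the noncompact semisimple groups that have a discrete series. We show that it does, with no assumption on the centre.

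\begin{thm}\label{main}
Let $G$ be any connected noncompact semisimple Lie group. If $f\in L^1(G)$ satisfies $|A_f|<\infty$ and $\mu(B_f)<\infty$, then $f=0$.
\end{thm}

\begin{rem}
An $L^p$ function, $p\geq1$, that vanishes outside a set of finite measure is integrable, so the theorem applies to it. Groups with infinite centre, such as the universal cover of $SL(2,\R)$, are included. For these groups the discrete series occur in continuous families, and $B_f$ may meet infinitely many of them.
\end{rem}

For the rest of the introduction we assume that the centre is finite. The Plancherel measure is then carried by the discrete series and by countably many continuous families $\pi_{P,\sigma,\lambda}$, $\lambda\in\fa^*$. These are induced from discrete series $\sigma$ of $M$, where $P=MAN$ is a proper cuspidal parabolic subgroup. Our proof needs much less than $\mu(B_f)<\infty$.

\begin{thm}\label{strong}
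Let $G$ be as in Theorem \ref{CPS} and let $f\in L^1(G)$ satisfy $|A_f|<\infty$. Suppose that
\begin{itemize}
\item[(i)] for each pair $(P,\sigma)$ as above, $\pi_{P,\sigma,\lambda}(f)=0$ for all $\lambda$ in a set of positive Lebesgue measure;
\item[(ii)] $\pi(f)=0$ for all but finitely many discrete series representations $\pi$.
\end{itemize}
Then $f=0$.
\end{thm}

Condition (i) is handled by extending the Fourier transform holomorphically in $\lambda$, as in \cite{KS,CPS}. The difficulty lies in the discrete series. For a finite set $F$ of discrete series representations, let
\[
L^1_F=\{f\in L^1(G):\pi(f)=0\text{ for $\mu$-almost every }\pi\notin F\}.
\]
The orthogonal projection onto the part of $L^2(G)$ belonging to $F$ is convolution with a combination of characters. Characters are in general unbounded, so the Hilbert--Schmidt estimate behind the proof of Amrein and Berthier is not available. However, that proof does not need the projection. Any bounded kernel which acts as the identity on $L^1_F$ will do, whatever its effect on the rest of the spectrum. Our main observation is that such a kernel exists.

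\begin{thm}\label{kernel}
Let $G$ be as in Theorem \ref{CPS} and let $F$ be a finite set of discrete series representations. There is a bounded class function $k$, vanishing outside the set of regular elliptic elements, such that
\[
f=f*k\qquad\text{for every }f\in L^1_F.
\]
In particular, $\|f\|_\infty\leq C_F\|f\|_1$ for all $f\in L^1_F$.
\end{thm}

Together with Theorem \ref{main}, this gives a stable form of uniqueness.

\begin{cor}\label{stable}
With $G$ and $F$ as above, for every $S\subset G$ of finite measure there is a constant $C$ such that
\[
\|f\|_1\leq C\int_{G\setminus S}|f(x)|\,dx,\qquad f\in L^1_F.
\]
\end{cor}

The finiteness in condition (ii) cannot be dropped. Once all the discrete series are allowed, uniqueness gives way to a correction theorem.

\begin{thm}\label{corr}
Let $G=SL(2,\R)$. For every $g\in L^1(G)$ and $\varepsilon>0$ there is $f\in L^1(G)$ such that $|\{f\neq g\}|<\varepsilon$ and $\pi(f)=0$ for every unitary principal series representation $\pi$. In particular, there are nonzero $f\in L^1(G)$ with $|A_f|$ arbitrarily small and $\pi(f)=0$ for all such $\pi$.
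\end{thm}

Section 2 contains the representation theory that we use and two preparatory propositions. The results stated above are proved in Section 3.

\section{Preliminaries on semisimple Lie groups}

\subsection{The Fourier transform and the Plancherel measure}
Throughout, $G$ is a connected noncompact semisimple Lie group with centre $Z$, possibly infinite. The group $\Gb=G/Z=\Ad(G)$ is connected, unimodular and, by Weyl's theorem, noncompact. We normalise Haar measures so that $\int_Gf=\int_{\Gb}\sum_{z\in Z}f(xz)\,dx$. The compact group $\widehat Z$ carries its Haar probability measure.

For $\chi\in\widehat Z$, let $L^p_\chi$ be the space of measurable functions on $G$ such that
\[
f(xz)=\chi(z)^{-1}f(x)\quad(z\in Z),\qquad |f|\in L^p(\Gb).
\]
For such functions, norms, inner products and convolutions are taken over $\Gb$, and $A_f$ is regarded as a subset of $\Gb$. Thus
\[
f*h(x)=\int_{\Gb}f(y)h(y^{-1}x)\,dy,\qquad \pi(f)=\int_{\Gb}f(x)\pi(x)\,dx,
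\]
where $\pi$ has central character $\chi$. Each $f\in L^1(G)$ gives an element of $L^1_\chi$, namely
\[
f_\chi(x)=\sum_{z\in Z}f(xz)\chi(z).
\]
We have
\begin{equation}\label{period}
|A_{f_\chi}|\leq|A_f|,\qquad\pi(f_\chi)=\pi(f)\quad\text{if $\pi$ has central character }\chi.
\end{equation}

The Plancherel measure decomposes as $\mu=\int_{\widehat Z}\mu_\chi\,d\chi$. Here $\mu_\chi$ is carried by the representations with central character $\chi$, and
\begin{equation}\label{planch}
\langle f,h\rangle=\int_{\widehat G}\tr\big(\pi(f)\pi(h)^*\big)\,d\mu_\chi(\pi),\qquad f,h\in L^1_\chi\cap L^2_\chi.
\end{equation}
Let $\cD_\chi$ be the set of $\pi\in\widehat G$ with central character $\chi$ that are square integrable modulo $Z$. We call these the discrete series, and we write $d_\pi$ for the formal degree. The following description of $\mu_\chi$ is due to Harish-Chandra \cite{HC3} for finite centre (see also \cite{K}), and to Wolf \cite{W} and Herb--Wolf \cite{HW} in general.

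\begin{thm}[Plancherel]\label{P}
For every $\chi\in\widehat Z$,
\[
\mu_\chi=\sum_{\pi\in\cD_\chi}d_\pi\,\delta_\pi+\sum_{(P,\sigma)}\mu_{P,\sigma}.
\]
The second sum runs over countably many pairs consisting of a proper cuspidal parabolic subgroup $P=MAN$ and a representation $\sigma$ in the relative discrete series of $M$. The representations
\[
\pi_{P,\sigma,\lambda}=\operatorname{Ind}_P^G(\sigma\otimes e^{i\lambda}\otimes1),\qquad\lambda\in\fa^*,
\]
are irreducible for almost every $\lambda$, and $\mu_{P,\sigma}$ is the image under $\lambda\mapsto\pi_{P,\sigma,\lambda}$ of a measure $m_{P,\sigma}(\lambda)\,d\lambda$ of infinite total mass.
\end{thm}

The last assertion is read off from the explicit formula for $m_{P,\sigma}$. This density is the modulus of a nonzero polynomial multiplied by factors, indexed by the real roots $\alpha$, whose moduli tend to $1$ as $|\langle\lambda,\alpha\rangle|\to\infty$.

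\subsection{Holomorphic extension of the Fourier transform}
Let $K\subset G$ be the inverse image of a maximal compact subgroup of $\Gb$, and let $dk$ be the Haar probability measure on $K/Z$. The next result is classical \cite{KS,CPS}. We include the proof to show that the centre plays no role.

\begin{prop}\label{analytic}
Let $f\in L^1(G)$, let $P=MAN$ be a proper parabolic subgroup and let $\sigma$ be an irreducible unitary representation of $M$. If $\pi_{P,\sigma,\lambda}(f)=0$ for all $\lambda$ in a subset of $\fa^*$ of positive measure, then this holds for all $\lambda\in\fa^*$.
\end{prop}

\begin{proof}
Choose an Iwasawa decomposition $G=KA_0N_0$ with $A\subset A_0$ and $N\subset N_0$. Let $H:G\to\fa_0$ be the Iwasawa projection, $W$ the Weyl group and $\rho$ the half sum of the positive roots with multiplicities. Write $\rho=\rho_M+\rho_P$ according to the orthogonal decomposition $\fa_0=\fa_M\oplus\fa$. Linear forms on $\fa$ are extended by zero on $\fa_M$.

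Write $x=\kappa(x)m(x)\exp(H_P(x))n(x)\in KMAN$, so that $H_P(x)$ is the projection of $H(x)$ to $\fa$. In the compact picture,
\[
\big(\pi_{P,\sigma,\lambda}(x)u\big)(k)=e^{-(i\lambda+\rho_P)(H_P(x^{-1}k))}\,\sigma(m(x^{-1}k))^{-1}u(\kappa(x^{-1}k)).
\]
Let $u,v$ be continuous vectors. They are bounded, since $K/Z$ is compact. The coefficient $\langle\pi_{P,\sigma,\lambda}(x)u,v\rangle$ is an entire function of $\lambda\in\fa_\C^*$, and
\[
|\langle\pi_{P,\sigma,\lambda}(x)u,v\rangle|\leq\|u\|_\infty\|v\|_\infty\int_{K/Z}e^{(\Im\lambda+\rho_M-\rho)(H(x^{-1}k))}\,dk.
\]
The integral is a spherical function on $\Gb$. By the theorem of Helgason and Johnson \cite{HJ}, it is at most $1$ whenever $\Im\lambda+\rho_M$ lies in the convex hull of $W\rho$.

We check that this is the case for all small $\Im\lambda$. If $P'$ is any parabolic subgroup with Levi factor $MA$, then $\rho_M+\rho_{P'}$ is the half sum of a positive system, so it belongs to $W\rho$. The finite set $\{\rho_{P'}\}$ is symmetric about $0$. It also spans $\fa^*$. Indeed, a nonzero $X\in\fa$ lies in the closed positive chamber of some $P'$, and then $\rho_{P'}(X)>0$ because $\operatorname{ad}X\neq0$. Hence the convex hull of $\{\rho_{P'}\}$ is a neighbourhood of $0$ in $\fa^*$.

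It follows that $\lambda\mapsto\langle\pi_{P,\sigma,\lambda}(f)u,v\rangle$ is holomorphic in a tube around $\fa^*$. If it vanishes on a subset of $\fa^*$ of positive measure, it vanishes identically. As continuous vectors are dense, the proposition follows.
\end{proof}

\subsection{The discrete series and their characters}
We recall the facts we need from \cite{HC2} and, for infinite centre, \cite{W}. Discrete series exist only when $G$ has a Cartan subgroup $T=\exp\ft$ with $T/Z$ compact. We assume this in the present subsection and the next, and we take $T\subset K$.

Let $T'$ be the set of $t\in T$ for which the fixed space of $\Ad(t)$ is exactly $\ft$. The set of \emph{regular elliptic elements} is
\[
\Omega=\{xtx^{-1}:x\in G,\ t\in T'\}.
\]
The map $(x,t)\mapsto xtx^{-1}$ is a submersion on $G\times T'$, so $\Omega$ is open.

\begin{thm}[Harish-Chandra, Wolf]\label{DS}
The set $\cD_\chi$ is parametrised by the orbits, under the Weyl group $W_K$ of $(K,T)$, of the regular elements $\Lambda$ in a fixed translate of the root lattice in $i\ft^*$. If $\pi$ has parameter $\Lambda$, then
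\[
d_\pi=c_G\prod_{\alpha>0}|\langle\Lambda,\alpha\rangle|,\qquad c_G>0.
\]
For $\varphi\in C_c^\infty(G)$ the operator $\pi(\varphi)$ is of trace class and $\tr\pi(\varphi)=\int_G\varphi\,\Theta_\pi$. The character $\Theta_\pi$ is real analytic on $\Omega$, and for $\exp X\in T'$ it is given by
\begin{equation}\label{char}
\Theta_\pi(\exp X)=\pm\frac{\sum_{w\in W_K}\det(w)\,e^{w\Lambda(X)}}{\prod_{\alpha>0}\big(e^{\alpha(X)/2}-e^{-\alpha(X)/2}\big)}.
\end{equation}
\end{thm}

We draw two consequences. For fixed $\chi$ and $\alpha$, the numbers $2\langle\Lambda,\alpha\rangle/\langle\alpha,\alpha\rangle$ are nonzero and lie in a single coset of $\mathbb Z$. Therefore
\begin{equation}\label{degree}
\inf_{\pi\in\cD_\chi}d_\pi>0.
\end{equation}
Next, the numerators in \eqref{char} for inequivalent $\pi$ involve disjoint sets of exponentials. So the characters are linearly independent on $\Omega$, and for every finite set $F\subset\cD_\chi$ we can find $\varphi$ with
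\begin{equation}\label{phi}
\varphi\in C_c^\infty(\Omega),\qquad\tr\pi(\varphi)=d_\pi\quad\text{for all }\pi\in F.
\end{equation}

We shall also use Schur's orthogonality relations in operator form. If $\pi\in\cD_\chi$ and $X,Y$ are of trace class, then
\begin{equation}\label{schur}
\int_{\Gb}\tr\big(\pi(x)X\pi(x)^{-1}Y\big)\,dx=d_\pi^{-1}\,\tr X\,\tr Y.
\end{equation}
For operators of rank one this is the usual relation, and by Cauchy--Schwarz the integral of the modulus is at most $d_\pi^{-1}\|X\|_1\|Y\|_1$. The general case follows by summing singular value expansions. The idea of relating characters to averages over conjugation through \eqref{schur} goes back to Harish-Chandra \cite{HC1}.

\subsection{Averaging over elliptic conjugacy classes}
Conjugacy classes in $G$ usually have infinite volume. Even so, averaging over them produces bounded functions as long as we stay inside $\Omega$.

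\begin{prop}\label{bounded}
If $\varphi\in C_c(\Omega)$ and $\chi\in\widehat Z$, then
\[
\sup_{y\in G}\int_{\Gb}|\varphi_\chi(x^{-1}yx)|\,dx<\infty.
\]
\end{prop}

\begin{proof}
We work in $\Gb$, denoting images by a bar. The function $|\varphi_\chi|$ is bounded and is supported in a compact set $C\subset\overline\Omega$. We claim that
\[
E=\{x\in\Gb:x^{-1}Cx\cap C\neq\emptyset\}
\]
is relatively compact.

Since $(u,t)\mapsto utu^{-1}$ is an open map on $\Gb\times\overline{T'}$, there is a compact set $C_1\subset\Gb$ such that every element of $C$ has the form $utu^{-1}$ with $u\in C_1$ and $t\in\overline{T'}$. Let $x\in E$. Then $x^{-1}u_1t_1u_1^{-1}x=u_2t_2u_2^{-1}$ for some $u_1,u_2\in C_1$ and $t_1,t_2\in\overline{T'}$. The element $n=u_1^{-1}xu_2$ conjugates $t_2$ to $t_1$. Both $\Ad(t_1)$ and $\Ad(t_2)$ have fixed space $\ft$, so $n$ lies in the normaliser $\mathcal N$ of $\ft$ in $\Gb$. This group is a finite extension of the compact group $T/Z$. Thus $E$ is contained in the compact set $C_1\mathcal NC_1^{-1}$, which proves the claim.

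Now fix $y$. If $x_0^{-1}\bar yx_0$ and $x^{-1}\bar yx$ both lie in $C$, then $x_0^{-1}x\in E$. Hence the integrand vanishes outside one left translate of $E$, and the integral is at most $\|\varphi_\chi\|_\infty|E|$.
\end{proof}

\section{Benedicks' theorem and its consequences}

\subsection{The argument of Amrein and Berthier}
The following version of the dimension count in \cite{AB} asks nothing of the kernel except boundedness.

\begin{prop}\label{AB}
Let $k\in L^\infty_\chi$. If $f\in L^1_\chi$ satisfies $f=f*k$ and $|A_f|<\infty$, then $f=0$.
\end{prop}

\begin{proof}
For $S\subset\Gb$ of finite measure, let $V(S)$ be the space of all $h\in L^1_\chi$ that vanish outside $S$ and satisfy $h=h*k$. These functions are bounded, so they lie in $L^2_\chi$. Let $h_1,\dots,h_n\in V(S)$ be orthonormal. For almost every $x$, the value $h_j(x)$ is the inner product of $h_j$ with the function $y\mapsto1_S(y)\overline{k(y^{-1}x)}$. Bessel's inequality gives $\sum_j|h_j(x)|^2\leq\|k\|_\infty^2|S|$. Integrating over $S$, we obtain
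\begin{equation}\label{dim}
\dim V(S)\leq\|k\|_\infty^2\,|S|^2.
\end{equation}

Suppose that $f\neq0$. Put $S_0=A_f$ and $g_0=e$. Given a set $S_j\supset A_f$ of finite measure, consider
\[
g\longmapsto|gA_f\setminus S_j|=|A_f|-|gA_f\cap S_j|.
\]
The last term is a convolution of two $L^2$ functions, so it is continuous and vanishes at infinity. Our function therefore equals $0$ at $e$ and tends to $|A_f|>0$ at infinity. As $\Gb$ is connected and noncompact, there is $g_{j+1}\in G$ with
\[
0<|g_{j+1}A_f\setminus S_j|<2^{-j}.
\]
Set $S_{j+1}=S_j\cup g_{j+1}A_f$. Then $S=\bigcup_jS_j$ has finite measure.

Left translations commute with right convolution, so each translate $f(g_j^{-1}\,\cdot)$ belongs to $V(S)$. These translates are linearly independent. Indeed, $f(g_{j+1}^{-1}\,\cdot)$ is nonzero on the set $g_{j+1}A_f\setminus S_j$ of positive measure, where all the earlier ones vanish. This contradicts \eqref{dim}.
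\end{proof}

\subsection{A bounded reproducing kernel}
We now construct the kernel, one central character at a time.

\begin{prop}\label{rep}
Let $F\subset\cD_\chi$ be finite. There is a bounded class function $k\in L^\infty_\chi$, vanishing outside $\Omega$, such that $f=f*k$ whenever $f\in L^1_\chi$ and $\pi(f)=0$ for $\mu_\chi$-almost every $\pi\notin F$.
\end{prop}

\begin{proof}
If $F$ is empty, we take $\varphi=0$ in what follows. Otherwise we choose $\varphi$ as in \eqref{phi}. Define
\[
\varphi^x(y)=\varphi_\chi(x^{-1}yx),\qquad k(y)=\int_{\Gb}\varphi^x(y)\,dx.
\]
By Proposition \ref{bounded}, $k$ is bounded. It is a class function and it vanishes outside $\Omega$. For $\pi$ with central character $\chi$ we have $\pi(\varphi^x)=\pi(x)\pi(\varphi)\pi(x)^{-1}$.

Assume first that $f\in L^1_\chi\cap L^2_\chi$, and let $\psi\in L^1_\chi\cap L^2_\chi$ be arbitrary. For $\pi\in F$, the operators $\pi(f)$ and $\pi(\psi)$ are Hilbert--Schmidt by \eqref{planch}. So $Y_\pi=\pi(\psi)^*\pi(f)$ is of trace class. Applying \eqref{planch} to $f*\varphi^x$ and $\psi$, we get
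\[
\langle f*\varphi^x,\psi\rangle=\sum_{\pi\in F}d_\pi\,\tr\big(\pi(x)\pi(\varphi)\pi(x)^{-1}Y_\pi\big).
\]
We integrate this identity over $x\in\Gb$. On the left, Fubini's theorem applies because
\[
\iiint|f(y)|\,|\varphi^x(y^{-1}w)|\,|\psi(w)|\,dx\,dy\,dw\leq C\,\|f\|_1\|\psi\|_1
\]
by Proposition \ref{bounded}. On the right we use \eqref{schur} and then \eqref{phi}. The result is
\[
\langle f*k,\psi\rangle=\sum_{\pi\in F}\tr\pi(\varphi)\,\tr Y_\pi=\sum_{\pi\in F}d_\pi\,\tr\big(\pi(f)\pi(\psi)^*\big)=\langle f,\psi\rangle.
\]
Hence $f=f*k$.

For general $f\in L^1_\chi$, take an approximate identity $\eta_n\in C_c(G)$ and put $f_n(x)=\int_G\eta_n(y)f(y^{-1}x)\,dy$. These functions are bounded and integrable on $\Gb$, and $\pi(f_n)=\pi(\eta_n)\pi(f)$. By the case already treated, $f_n=f_n*k$. As $n\to\infty$, the left side tends to $f$ in $L^1_\chi$ and the right side tends to $f*k$ uniformly. Thus $f=f*k$.
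\end{proof}

Theorem \ref{kernel} follows at once. Let $Z$ be finite, and let $k^{(\chi)}$ be the kernel just constructed for $F\cap\cD_\chi$. For $f\in L^1_F$ we have
\[
f_\chi(x)=f_\chi*k^{(\chi)}(x)=\int_Gf(y)\,k^{(\chi)}(y^{-1}x)\,dy.
\]
Since $f=(\#Z)^{-1}\sum_\chi f_\chi$, the kernel $k=(\#Z)^{-1}\sum_\chi k^{(\chi)}$ has the required properties.

\subsection{Benedicks' theorem on $G$}
We turn to Theorem \ref{main}. Since
\[
\int_{\widehat Z}\mu_\chi(B_f)\,d\chi=\mu(B_f)<\infty,
\]
we have $\mu_\chi(B_f)<\infty$ for almost every $\chi$. Fix such a $\chi$.

Each measure $\mu_{P,\sigma}$ in Theorem \ref{P} has infinite mass, so it gives positive mass to the complement of $B_f$. Hence $\pi_{P,\sigma,\lambda}(f)=0$ for all $\lambda$ in a set of positive Lebesgue measure. By Proposition \ref{analytic}, it vanishes for every $\lambda\in\fa^*$. Moreover, the set $F=B_f\cap\cD_\chi$ is finite by \eqref{degree}.

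In view of \eqref{period}, we now know that $\pi(f_\chi)=0$ for $\mu_\chi$-almost every $\pi\notin F$. Proposition \ref{rep} gives $f_\chi=f_\chi*k$ with $k$ bounded. As $|A_{f_\chi}|\leq|A_f|<\infty$, Proposition \ref{AB} shows that $f_\chi=0$.

This holds for almost every $\chi$, so $\pi(f)=0$ for $\mu$-almost every $\pi$. By the Plancherel theorem, $\eta*f=0$ for every $\eta\in C_c(G)$, and therefore $f=0$. This proves Theorem \ref{main}.

\medskip

For Theorem \ref{strong}, condition (i) and Proposition \ref{analytic} show that $\pi_{P,\sigma,\lambda}(f)=0$ for all $P,\sigma,\lambda$. By (ii), $B_f$ then consists of a finite set of discrete series and a $\mu$-null set. So $\mu(B_f)<\infty$, and Theorem \ref{main} applies.

\medskip

To prove Corollary \ref{stable}, suppose that it fails. Then there are $f_n\in L^1_F$ with $\|f_n\|_1=1$ and $\int_{G\setminus S}|f_n|\to0$. Let $k$ be the kernel of Theorem \ref{kernel}. The $f_n$ are uniformly bounded, so along a subsequence $1_Sf_n$ converges weakly in $L^2(S)$ to some $h$. Then $(1_Sf_n)*k\to h*k$ pointwise and boundedly, while
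\[
f_n-(1_Sf_n)*k=(1_{G\setminus S}f_n)*k\longrightarrow0
\]
uniformly. By dominated convergence, $f_n$ converges in $L^1(S)$, and hence in $L^1(G)$. The limit belongs to $L^1_F$, has norm $1$ and vanishes outside $S$. This contradicts Theorem \ref{main}.

\begin{rem}
Connectedness is essential in Proposition \ref{AB}. On a semisimple $p$-adic group, a smooth matrix coefficient of a supercuspidal representation has compact support, and its Fourier transform is carried by a single point.
\end{rem}

\subsection{A correction theorem on $SL(2,\R)$}
It remains to prove Theorem \ref{corr}. We use successive corrections on small sets, in the tradition of Menshov. For Euclidean functions with support of finite measure and restricted spectrum, see Kargaev--Volberg \cite{KV} and Nazarov--Olevskii \cite{NO}.

We realise the group as $G=SU(1,1)$, with elements
\[
x=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad\alpha=e^{i\theta}\sqrt{1+|\beta|^2}.
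\]
In the coordinates $(\theta,\beta)\in\T\times\C$, where $\T=\R/2\pi\mathbb Z$, Haar measure is a multiple of $d\theta\,d^2\beta$. The subgroup $K$ consists of the elements $k_\theta$ with $\beta=0$. Let $\cC$ be the set of $f\in L^1(G)$ such that $\pi(f)=0$ for every unitary principal series representation $\pi$. It is a closed subspace, invariant under left translations. All distances below are taken in $L^1(G)$.

Put $D_m=\{x:|\beta|\leq m^{-1/2}\}$ for integers $m\geq1$. This is the inverse image of a small geodesic disc in $G/K$, and $|D_m|=c/m$.

\begin{lem}\label{osc}
If $w\in C(\T)$ and $J\in L^1(\T)$ has mean zero, then
\[
\dist\big(w(\theta)J(m\theta)1_{D_m},\,\cC\big)=o(|D_m|)\qquad(m\to\infty).
\]
For fixed $J$, this holds uniformly for $w$ in a compact subset of $C(\T)$.
\end{lem}

\begin{proof}
We begin with some elements of $\cC$. Let $Q$ be a polynomial in $\beta,\bar\beta$, let $n\geq\deg Q+3$, and put $h=\alpha^{-n}Q(\beta)$. Then $h\in L^1(G)$.

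Write $N=\{n_s:s\in\R\}$ with $n_s=I+sX$ and $X^2=0$. Along a curve $s\mapsto xn_sy$, the entries $\alpha,\beta,\bar\beta$ are affine functions of $s$. The entry $\alpha$ has no real zero, and it is not constant because the curve is unbounded. So $h(xn_sy)$ is a rational function of $s$ that is $O(|s|^{-3})$ at infinity and has at most one pole, which is not real. Closing the contour in the half-plane without the pole gives
\[
\int_\R h(xn_sy)\,ds=0\qquad(x,y\in G).
\]
Let $\pi$ be a principal series representation. Its vectors are right $N$-invariant functions on $G$. For continuous vectors $u,v$,
\[
\langle\pi(h)u,v\rangle=\int_K\int_Gh(ky^{-1})\,u(y)\,\overline{v(k)}\,dy\,dk.
\]
The integral converges absolutely by the estimate in the proof of Proposition \ref{analytic}. Integrating first over the cosets $yN$, we see that it is zero. Thus $h\in\cC$, and in the same way $\bar h\in\cC$.

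It follows that, for any polynomial $Q$ in $z,\bar z$ and all large $n$,
\[
e^{\pm in\theta}\,Q(\sqrt n\,\beta)\,(1+|\beta|^2)^{-n/2}\in\cC.
\]
By dominated convergence, $Q(z)(1+|z|^2/n)^{-n/2}\to Q(z)e^{-|z|^2/2}$ in $L^1(\C)$. The limit functions are dense in $L^1(\C)$. After the change of variables $z=\sqrt{|n|}\,\beta$, we conclude that
\begin{equation}\label{high}
\dist\big(e^{in\theta}\psi(\sqrt{|n|}\,\beta),\,\cC\big)=o(1/|n|)\qquad(|n|\to\infty)
\end{equation}
for every $\psi\in L^1(\C)$.

Now fix integers $j$ and $q\neq0$, and take $n=qm+j$. The indicator of $\{|z|^2\leq|n|/m\}$ tends in $L^1(\C)$ to that of $\{|z|^2\leq|q|\}$. So \eqref{high} gives the lemma for $w=e^{ij\theta}$ and $J=e^{iq\theta}$. Finally,
\[
\|w(\theta)J(m\theta)1_{D_m}\|_1\leq C\,\|w\|_\infty\|J\|_1\,|D_m|.
\]
The general case and the uniformity follow from this bound by approximation with trigonometric polynomials.
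\end{proof}

\begin{lem}\label{step}
For every $g\in L^1(G)$ and $\varepsilon>0$ there is $u\in L^1(G)$ such that
\[
|A_u|<\varepsilon,\qquad\|u\|_1\leq\|g\|_1+\varepsilon,\qquad\dist(g-u,\cC)<\varepsilon.
\]
\end{lem}

\begin{proof}
By density we may assume that $g\in C_c(G)$. Let $O$ be a bounded open right $K$-invariant set containing the support of $g$. Fix $0<\delta<1$, and let $J=\delta^{-1}1_{[0,2\pi\delta]}$ on $\T$, so that $J$ has mean one. The functions $w_y(\theta)=g(yk_\theta)$, $y\in O$, form a relatively compact subset of $C(\T)$. For all $y\in O$ and all $m\geq m_0$, with $m_0$ large, we have
\begin{gather*}
|g(yx)-w_y(\theta(x))|\leq\delta\qquad(x\in D_m),\\
\int_{D_m}|w_y(\theta)|\,J(m\theta)\,dx\leq\int_{D_m}|w_y(\theta)|\,dx+\delta|D_m|,\\
\dist\big(w_y(\theta)(1-J(m\theta))1_{D_m},\,\cC\big)\leq\delta|D_m|.
\end{gather*}
The first two estimates follow from uniform continuity, and the third from Lemma \ref{osc}.

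By Vitali's covering theorem in the hyperbolic plane $G/K$, there are finitely many disjoint sets $y_iD_{m_i}\subset O$, with $m_i\geq m_0$, that cover $O$ up to a set of measure less than $\delta$. Define
\[
u(y_ix)=w_{y_i}(\theta(x))\,J(m_i\theta(x)),\qquad x\in D_{m_i},
\]
and put $u=0$ elsewhere. Summing the three estimates over $i$ and using the left invariance of $\cC$, we find
\[
|A_u|\leq\delta|O|,\qquad\|u\|_1\leq\|g\|_1+2\delta|O|,\qquad\dist(g-u,\cC)\leq2\delta|O|+\delta\|g\|_\infty.
\]
It suffices to take $\delta$ small.
\end{proof}

We can now finish the proof of Theorem \ref{corr}. Put $g_0=g$ and $\varepsilon_j=2^{-j-2}\varepsilon$. Applying Lemma \ref{step} repeatedly, we write $g_j=u_j+c_j+g_{j+1}$, where $c_j\in\cC$ and
\[
|A_{u_j}|<\varepsilon_j,\qquad\|u_j\|_1\leq\|g_j\|_1+\varepsilon_j,\qquad\|g_{j+1}\|_1<\varepsilon_j.
\]
The series $u=\sum_ju_j$ converges in $L^1(G)$, and $|A_u|<\varepsilon$. The function $f=g-u$ is the limit of the partial sums of $\sum_jc_j$, so it belongs to $\cC$. It agrees with $g$ outside $A_u$. This proves the first assertion.

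For the second, let $g$ be the indicator of a set of measure $2\varepsilon$. Then $f=1$ on a set of positive measure, and $|A_f|<3\varepsilon$.

\begin{thebibliography}{99}

\bibitem{AB} W. O. Amrein and A. M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. \textbf{24} (1977), 258--267.

\bibitem{AL} D. Arnal and J. Ludwig, \emph{Q.U.P. and Paley--Wiener properties of unimodular, especially nilpotent, Lie groups}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1071--1080.

\bibitem{B} M. Benedicks, \emph{On Fourier transforms of functions supported on sets of finite Lebesgue measure}, J. Math. Anal. Appl. \textbf{106} (1985), 180--183.

\bibitem{CPS} M. Cowling, J. F. Price and A. Sitaram, \emph{A qualitative uncertainty principle for semisimple Lie groups}, J. Austral. Math. Soc. Ser. A \textbf{45} (1988), 127--132.

\bibitem{EKK} S. Echterhoff, E. Kaniuth and A. Kumar, \emph{A qualitative uncertainty principle for certain locally compact groups}, Forum Math. \textbf{3} (1991), 355--369.

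\bibitem{FS} G. B. Folland and A. Sitaram, \emph{The uncertainty principle: a mathematical survey}, J. Fourier Anal. Appl. \textbf{3} (1997), 207--238.

\bibitem{HC1} Harish-Chandra, \emph{Representations of semisimple Lie groups VI. Integrable and square-integrable representations}, Amer. J. Math. \textbf{78} (1956), 564--628.

\bibitem{HC2} Harish-Chandra, \emph{Discrete series for semisimple Lie groups II. Explicit determination of the characters}, Acta Math. \textbf{116} (1966), 1--111.

\bibitem{HC3} Harish-Chandra, \emph{Harmonic analysis on real reductive groups III. The Maass--Selberg relations and the Plancherel formula}, Ann. of Math. \textbf{104} (1976), 117--201.

\bibitem{HJ} S. Helgason and K. Johnson, \emph{The bounded spherical functions on symmetric spaces}, Adv. Math. \textbf{3} (1969), 586--593.

\bibitem{HW} R. A. Herb and J. A. Wolf, \emph{The Plancherel theorem for general semisimple groups}, Compositio Math. \textbf{57} (1986), 271--355.

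\bibitem{KV} P. P. Kargaev and A. L. Volberg, \emph{Three results concerning the support of functions and their Fourier transforms}, Indiana Univ. Math. J. \textbf{41} (1992), 1143--1164.

\bibitem{K} A. W. Knapp, \emph{Representation theory of semisimple groups: an overview based on examples}, Princeton University Press, 1986.

\bibitem{KS} R. A. Kunze and E. M. Stein, \emph{Uniformly bounded representations and harmonic analysis of the $2\times2$ real unimodular group}, Amer. J. Math. \textbf{82} (1960), 1--62.

\bibitem{NO} F. Nazarov and A. Olevskii, \emph{A function with support of finite measure and ``small'' spectrum}, in: 50 years with Hardy spaces, Oper. Theory Adv. Appl. \textbf{261}, Birkh\"auser, 2018.

\bibitem{PS} J. F. Price and A. Sitaram, \emph{Functions and their Fourier transforms with supports of finite measure for certain locally compact groups}, J. Funct. Anal. \textbf{79} (1988), 166--182.

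\bibitem{W} J. A. Wolf, \emph{The action of a real semisimple Lie group on a complex flag manifold II. Unitary representations on partially holomorphic cohomology spaces}, Mem. Amer. Math. Soc. \textbf{138} (1974).

\end{thebibliography}

\end{document}
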